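\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pk}{\mathcal P_k}
\newcommand{\sd}{\mathfrak s}
\newcommand{\cd}{\mathfrak c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal comparison under $k$-Ricci curvature bounds]{The optimal Heintze-Karcher comparison under $k$-Ricci curvature bounds, with applications to total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C40, 53C21}
\keywords{Heintze-Karcher comparison theorem, intermediate Ricci curvature, Chern-Lashof inequality, Willmore-Chen inequality}

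\begin{abstract}
We determine the best upper bound for the Jacobian of the normal exponential map of an $n$-dimensional submanifold, in terms of its principal curvatures, under a lower bound on the $k$-Ricci curvature. The result covers every codimension and every real $k$. The cases $k=1$ and $k=n$ are the comparison theorems of Heintze-Karcher and Pan-Yi, and for $k>n$ no bound exists. As an application, we prove that the sharp lower bound for the total $j$-th mean curvature holds under nonnegative $k$-Ricci curvature if and only if $jk\le n$. For $k>n$, every closed embedded submanifold can be made totally geodesic by a $C^0$-small change of metric preserving positive $k$-Ricci curvature. This answers a question of Pan and Yi in all dimensions and codimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed submanifold of Euclidean space has to bend by a definite amount. Fenchel \cite{F} proved this for space curves in 1929. In higher dimensions the bending can be measured by the determinant of the Weingarten map, as Chern-Lashof \cite{CL} did, or by its trace, as Willmore \cite{Wi} and Chen \cite{Ch} did. Both inequalities have Riemannian versions, under different curvature hypotheses.

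Let $\Sigma^n$ be a closed manifold immersed in a complete noncompact manifold $(M^N,\bar g)$, where $N=n+m$ and $n,m\ge1$. Denote by $U\Sigma$ the unit normal bundle, by $S_\xi$ the Weingarten map in the direction $\xi$, by $\mathbf H$ the normalized mean curvature vector, and by $\AVR(\bar g)$ the asymptotic volume ratio. The two inequalities are
\begin{align}
\int_{U\Sigma}|\det S_\xi|&\ge 2\AVR(\bar g)|\Sp^{N-1}|,\label{CL}\\
\int_\Sigma|\mathbf H|^n&\ge \AVR(\bar g)|\Sp^n|.\label{WC}
\end{align}
Under nonnegative sectional curvature, both follow from the 1978 comparison theorem of Heintze-Karcher \cite{HK}; see \cite{Br,PY}. In 2020, Agostiniani-Fogagnolo-Mazzieri \cite{AFM} proved \eqref{WC} for boundaries of domains under nonnegative Ricci curvature, and Wang \cite{Wa} later gave a proof by comparison geometry. In higher codimension, Chahine \cite{Cha} and Ji-Kwong \cite{JK} used bounds on the $k$-Ricci curvature $\Ric^M_k$ with $k$ depending on both $n$ and $m$. Guijarro-Wilhelm \cite{GW} studied focal distances under such bounds.

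In 2026, Pan-Yi \cite{PY} factorized the Jacobian of the normal exponential map. They deduced a comparison theorem involving the mean curvature under $\Ric^M_n\ge n\delta$, and hence \eqref{WC} under $\Ric^M_n\ge0$. Lee-Wei \cite{LW} extended this to weighted manifolds. Kwong-Lee-Ricci \cite{KLR} added curvature remainder terms and treated the Michael-Simon inequality. Pan and Yi asked whether $\Ric^M_n$ can be replaced by $\Ric^M_{n+1}$ in their results \cite[Question 1.7]{PY}. The Eguchi-Hanson metric, which they discuss, rules this out for $n=m=2$.

Thus the known estimates involve the determinant when $k=1$ and the trace when $k=n$. We find the optimal estimate for every $k$. It is useful to let $k$ be real. If $A$ is a symmetric operator with eigenvalues $\lambda_1\le\dots\le\lambda_d$ and $k\in[1,d]$, put
\[
\tr_kA:=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lceil k\rceil},
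\qquad \Pk:=\{A:\tr_kA\ge0\}.
\]
These are the cones of Harvey-Lawson \cite{HL}. We write $\Ric^M_k\ge k\delta$ if $\tr_kR_v\ge k\delta$ for every unit vector $v$, where $R_v=\bar R(\cdot,v)v$ acts on $v^\perp$. The strict inequality is defined likewise. For integer $k$ this is the usual notion.

For a symmetric operator $A$ in dimension $n$ and $1\le k\le n$, define
\begin{equation}\label{Fk}
F_k(A):=\max\{\det B:\ B\ge0,\ A-B\in\Pk\},
\end{equation}
with $F_k(A):=0$ if $A\notin\Pk$. Call a positive definite $W$ \emph{$k$-balanced} if $k\lambda_{\max}(W)\le\tr W$. By Lemma \ref{Flem}, $F_n(A)=(\tr A/n)_+^n$, while for $A>0$ one has $F_k(A)=\det A$ exactly when $A^{-1}$ is $k$-balanced. The latter always holds for $k=1$.

Let $\sd=\sd_\delta(t)$ solve $\sd''+\delta\sd=0$, $\sd(0)=0$, $\sd'(0)=1$, and let $\cd=\sd'$. For $(x,\xi)\in U\Sigma$, let $\sigma(t)=\exp^\perp_x(t\xi)$, let $\rho=\rho(x,\xi)$ be the first focal distance, and put
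\[
J(t):=|\det(\exp^\perp)_{*(x,t\xi)}|.
\]

\begin{theorem}\label{main}
Let $\Sigma^n$ be immersed in a complete manifold $M^{n+m}$ with $\Ric_k^M\ge k\delta$, where $1\le k\le n$. Let $(x,\xi)\in U\Sigma$ and $0<t<\rho$. Then the following hold.

\smallskip
{\rm (i)} We have
\begin{equation}\label{comp}
J(t)\le(\sd/t)^{m-1}F_k(\cd I+\sd S_\xi).
\end{equation}
Equality holds if and only if $R_{\sigma'}=\delta I$ on $[0,t]$ and $(\cd I+\sd S_\xi)^{-1}$ is $k$-balanced.

\smallskip
{\rm (ii)} Let $\underline S$ be a symmetric operator on $T_x\Sigma$ with $\underline S-S_\xi\in\Pk$, and let $\underline J=(\sd/t)^{m-1}\det(\cd I+\sd\underline S)$ be the corresponding Jacobian in the space form $\M^{n+m}_\delta$. Suppose $\cd I+\sd\underline S>0$ at $t$. If $(\cd I+\sd\underline S)^{-1}$ is $k$-balanced, then $J(t)\le\underline J(t)$. If $(\cd I+\sd\underline S)^{-2}$ is $k$-balanced, then $(J/\underline J)'(t)\le0$.
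\end{theorem}

The two parts of \cite[Theorem 1.1]{PY}, including their monotonicity statements, are the case $k=1$ and the case $k=n$ with $\underline S$ scalar. Between these cases the gain can be arbitrarily large. For instance, let $n=3$ and $k=2$, and suppose $\cd I+\sd S_\xi$ has eigenvalues $1,1,L$ with $L\ge1$. Then $F_2=L$, whereas the mean curvature bound is $((2+L)/3)^3$.

The estimate \eqref{comp} cannot be improved for any choice of the data, and it has no analogue for $k>n$.

\begin{theorem}\label{sharp}
Fix $n,m\ge1$, $\delta\in\R$, $k\in[1,N-1]$, a symmetric $n\times n$ matrix $S$, and $t_0>0$, with $t_0<\pi/\sqrt\delta$ if $\delta>0$. Consider all complete $M^N$ with $\Ric^M_k\ge k\delta$, and all submanifolds $\Sigma^n$ and $(x,\xi)\in U\Sigma$ with $S_\xi=S$ and $\rho>t_0$. Then, with $\sup\emptyset=0$,
\[
\sup J(t_0)=\begin{cases}(\sd(t_0)/t_0)^{m-1}F_k\bigl(\cd(t_0)I+\sd(t_0)S\bigr)&\text{if }k\le n,\\ +\infty&\text{if }k>n.\end{cases}
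\]
\end{theorem}

Integrating \eqref{comp} gives an inequality which contains both \eqref{CL} and \eqref{WC}.

\begin{theorem}\label{intF}
Let $\Sigma^n$ be closed and immersed in a complete noncompact manifold $(M^N,\bar g)$ with $\Ric^M_k\ge0$, where $1\le k\le n$. Then
\begin{equation}\label{intineq}
\int_{U\Sigma}F_k(S_\xi)\ge\AVR(\bar g)|\Sp^{N-1}|.
\end{equation}
\end{theorem}

Let $H_j(A)$ be the $j$-th elementary symmetric function of the eigenvalues of $A$, normalized by $H_j(I)=1$. For each of these mean curvatures we obtain the exact curvature threshold.

\begin{theorem}\label{threshold}
Let $1\le j\le n$ be an integer and let $k\in[1,N-1]$. The inequality
\begin{equation}\label{Hj}
\int_{U\Sigma}|H_j(S_\xi)|^{n/j}\ge2\AVR(\bar g)|\Sp^{N-1}|
\end{equation}
holds for all closed $\Sigma^n$ immersed in complete noncompact manifolds $M^N$ with $\Ric^M_k\ge0$ if and only if $jk\le n$. Moreover:

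\smallskip
{\rm (i)} If $jk\le n$, $j<n$ and $\AVR(\bar g)>0$, then equality holds in \eqref{Hj} if and only if $\Sigma$ is totally umbilic and gives equality in \eqref{WC}.

\smallskip
{\rm (ii)} If $jk>n$, there is a complete metric on $\R^N$ with $\Ric_k\ge0$ and Euclidean volume growth, and an embedded $n$-sphere such that $H_j(S_\xi)=0$ for every unit normal $\xi$.
\end{theorem}

For $j=n$, \eqref{Hj} is \eqref{CL}. For $j=1$ it is \eqref{WC}, because
\begin{equation}\label{avg}
\int_{\xi\in T_x^\perp\Sigma,\ |\xi|=1}|\langle\mathbf H,\xi\rangle|^n\,d\xi=2|\mathbf H|^n\,\frac{|\Sp^{N-1}|}{|\Sp^n|};
\end{equation}
see \cite[Lemma 7.1]{PY}. So the curvature hypotheses in \cite[Theorems 1.2 and 1.5]{PY} are optimal in all dimensions, even among real values of $k$. For $1<j<n$, \eqref{Hj} follows from \cite{HK} and Maclaurin's inequality if the sectional curvature is nonnegative; we know of no earlier proof under a weaker hypothesis. The equality case of \eqref{WC} is described in \cite[Theorem 1.5]{PY}.

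Finally, when $k>n$, a strict lower bound on $\Ric_k$ places no restriction at all on the second fundamental form.

\begin{theorem}\label{flex}
Let $(M^N,\bar g)$ satisfy $\Ric^M_k>k\delta$, where $n<k\le N-1$. Let $\Sigma^n\subset M$ be closed and embedded, and let $\tilde h$ be any smooth symmetric $2$-tensor on $\Sigma$ with values in the normal bundle. Then there are smooth metrics $\tilde g$ with $\Ric_k>k\delta$, arbitrarily $C^0$-close to $\bar g$, for which $\Sigma$ has second fundamental form $\tilde h$. They agree with $\bar g$ at the points of $\Sigma$ and outside any prescribed neighborhood of $\Sigma$.
\end{theorem}

\begin{cor}\label{cor}
Let $n<k\le N-1$ and $\eps>0$. Every closed embedded $\Sigma^n\subset\R^N$ is totally geodesic for some complete metric on $\R^N$ which has $\Ric_k>0$ and $\AVR>1-\eps$, and which is $(1+\eps)$-bi-Lipschitz to the Euclidean metric.
\end{cor}

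Taking $k=n+1$ in Theorem \ref{sharp} and Corollary \ref{cor}, we see that every part of \cite[Question 1.7]{PY} has a negative answer for all $n\ge1$ and $m\ge2$; see also Remark \ref{minimizing}. The examples we construct for Theorem \ref{threshold}(ii) have small volume ratio. For $j\ge2$ we do not decide whether it can be taken close to $1$.

Section \ref{s2} contains the algebraic preliminaries. Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{sharp} in Section \ref{s4}. Section \ref{s5} proves Theorem \ref{intF} and the sufficiency part of Theorem \ref{threshold}, and Section \ref{s6} proves the necessity part. Theorem \ref{flex} and its corollary are proved in Section \ref{s7}.

\section{Preliminaries}\label{s2}

The Weingarten map is defined by $\langle S_\xi X,Y\rangle=-\langle h(X,Y),\xi\rangle$, where $h$ is the second fundamental form. The normal bundle carries the metric induced by the normal connection. We identify symmetric operators with bilinear forms, and $A|_L$ denotes the restriction of the form $A$ to a subspace $L$.

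By Ky Fan's principle,
\begin{equation}\label{KF}
\tr_kA=\min\{\tr(WA):\ 0\le W\le I,\ \tr W=k\}.
\end{equation}
Hence $\tr_k$ is superadditive, and $\Pk$ is a closed convex cone containing the positive semidefinite operators. If $A\in\Pk$ and $\dim L\ge k$, then $A|_L\in\Pk$. Also $\Pk\subset\mathcal P_l$ for $k\le l$. In particular, elements of $\Pk$ have nonnegative trace, and $\Ric^M_k\ge k\delta$ implies $\Ric^M\ge(N-1)\delta$.

\begin{lem}\label{dual}
A positive definite $W$ is $k$-balanced if and only if $\tr(WQ)\ge0$ for all $Q\in\Pk$.
\end{lem}

\begin{proof}
If $W$ is $k$-balanced, then $kW/\tr W$ is admissible in \eqref{KF}. Conversely, take $Q=I-k\,e\otimes e\in\Pk$, where $e$ is a unit eigenvector for $\lambda_{\max}(W)$.
\end{proof}

In \eqref{Fk} we have $B\ge0$ and $\tr B\le\tr A$. By compactness, the maximum is attained and $F_k$ is upper semicontinuous.

We use G\aa rding's theorem \cite{Ga}: the set $\Gamma_j=\{H_1>0,\dots,H_j>0\}$ is a convex cone of symmetric operators, and $H_j^{1/j}$ is superadditive on its closure. We also use Maclaurin's inequality $H_j(B)^{n/j}\ge\det B$ for $B\ge0$. When $B>0$ and $j<n$, it is strict unless $B$ is scalar.

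\begin{lem}\label{Flem}
Let $1\le k\le n$.

\smallskip
{\rm (i)} We have $F_k(A+Q)\ge F_k(A)$ for $Q\in\Pk$, and $F_k(A)\le F_n(A)=(\tr A/n)_+^n$.

\smallskip
{\rm (ii)} If $A>0$, then $F_k(A)\ge\det A$, with equality if and only if $A^{-1}$ is $k$-balanced.

\smallskip
{\rm (iii)} If $jk\le n$, then $\Pk\subset\overline\Gamma_j$, and $F_k\le H_j^{n/j}$ on $\Pk$.
\end{lem}

\begin{proof}
$1^\circ$. Assertion (i) follows from the definition and the arithmetic-geometric mean inequality.

$2^\circ$. The choice $B=A$ gives $F_k(A)\ge\det A$. If $A^{-1}$ is $k$-balanced, every admissible $B$ satisfies $\tr(A^{-1}B)\le n$ by Lemma \ref{dual}, so $\det B\le\det A$. Otherwise there is $Q\in\Pk$ with $\tr(A^{-1}Q)<0$. For small $\eps>0$, the operator $B=A-\eps Q$ is then admissible and has larger determinant than $A$.

$3^\circ$. For a unit vector $e$,
\begin{equation}\label{Hl}
H_l(I-\tau\,e\otimes e)=1-\tau l/n.
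\end{equation}
Thus $I-k\,e\otimes e\in\overline\Gamma_j$. Let $Q\in\Pk$ have eigenvalues $q_1\le\dots\le q_n$ and orthonormal eigenvectors $e_i$. Put $\lambda=q_{\lceil k\rceil}$ and $d_i=(\lambda-q_i)_+$. Then $k\lambda-\sum d_i=\tr_kQ\ge0$, so
\[
Q\ge\lambda I-\sum_id_i\,e_i\otimes e_i\ge\sum_i\frac{d_i}k(I-k\,e_i\otimes e_i).
\]
Hence $Q\in\overline\Gamma_j$. For every admissible $B$ in \eqref{Fk}, we now have $H_j(A)\ge H_j(B)\ge(\det B)^{j/n}$.
\end{proof}

The next lemma is used in two of our constructions. Let $\bar R^0$ be the algebraic curvature tensor of the unit cylinder $\R\times\Sp^{N-1}$, acting on $\R\partial_t\oplus\R^{N-1}$.

\begin{lem}\label{cyl}
Let $1<k\le N-1$. Suppose that $\bar R^\eps=\bar R^0+\eps\bar R^1+O(\eps^2)$, where $\bar R^1$ ranges over a compact set of algebraic curvature tensors with $\tr_kR^1_{\partial_t}>0$, and the error is uniform. Then all the tensors $\bar R^\eps$ have $\Ric_k>0$ for small $\eps>0$.
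\end{lem}

\begin{proof}
Let $\alpha$ be the angle between a unit vector $v$ and the line $\R\partial_t$. The eigenvalues of $R^0_v$ are $0$ and $\sin^2\alpha$, the latter repeated $N-2$ times. Therefore
\[
\tr_kR^\eps_v\ge(k-1)\sin^2\alpha+\eps\tr_kR^1_v-C\eps^2.
\]
By compactness, there are $\alpha_0,c>0$ such that $\tr_kR^1_v\ge c$ for $\alpha\le\alpha_0$. For $\alpha\ge\alpha_0$ the first term dominates.
\end{proof}

\section{Comparison theorems}\label{s3}

Assume the hypotheses of Theorem \ref{main}, and write $S=S_\xi$. By parallel transport, regard $R(t):=R_{\sigma'(t)}$ as an operator on $V:=\xi^\perp\supset T_x\Sigma$. Let $C$ and $E$ solve $Y''+RY=0$ with
\[
C(0)=E'(0)=I,\qquad C'(0)=E(0)=0.
\]
Let $\Pi$ be the orthogonal projection of $V$ onto $T_x\Sigma$. The Jacobi fields of the normal exponential map are given by $Y=C\Pi+E(S\Pi+I-\Pi)$, and $J(t)=t^{1-m}|\det Y(t)|$.

Write $\mathcal I_t(X)=\int_0^t(|X'|^2-\langle RX,X\rangle)\,du$. The index lemma \cite[Chapter 11]{BC} says that, for $t<\rho$,
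\begin{equation}\label{index}
\mathcal I_t(X)+\langle SX(0),X(0)\rangle>0
\end{equation}
whenever $X\not\equiv0$, $X(0)\in T_x\Sigma$ and $X(t)=0$. In particular $E(t)$ is invertible, Jacobi fields minimize $\mathcal I_t$ for given boundary values, and $t<\pi/\sqrt\delta$ if $\delta>0$. Put
\[
P=E^{-1}C,\qquad \widehat P=E'E^{-1},\qquad A_t=P(t)|_{T_x\Sigma}+S.
\]

The factorization below is that of Pan-Yi \cite[Lemma 3.2]{PY}, written with Jacobi fields so that it holds beyond the cut locus. The traces of the estimates \eqref{test} appear, for $\delta=0$, in \cite{KLR}.

\begin{lem}\label{fact}
For $0<t<\rho$, the operators $P$ and $\widehat P$ are symmetric, $A_t>0$, $P'=-(E^TE)^{-1}$, and
\begin{equation}\label{factor}
J(t)=(\sd/t)^{m-1}\cdot\frac{\det E}{\sd^{N-1}}\cdot\det(\sd A_t).
\end{equation}
Moreover, $(\cd/\sd)I-P$ and $(\cd/\sd)I-\widehat P$ belong to $\Pk$.
\end{lem}

\begin{proof}
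The Jacobi field with boundary values $(e,0)$ on $[0,t]$ is $(C-EP(t))e$, and its index is $\langle P(t)e,e\rangle$. The one with boundary values $(0,e)$ is $E\,E(t)^{-1}e$, and its index is $\langle\widehat P(t)e,e\rangle$. The bilinear versions of these identities show that $P$ and $\widehat P$ are symmetric, and \eqref{index} gives $A_t>0$. The Wronskian identities $E^TE'=E'^TE$ and $E'^TC-E^TC'=I$ give the formula for $P'$.

Next, $Y=E(P\Pi+S\Pi+I-\Pi)$. The second factor is block triangular, with diagonal blocks $A_t$ and $I_{m-1}$. This proves \eqref{factor}.

Comparing the two Jacobi fields with $\sd(t-u)e/\sd(t)$ and $\sd(u)e/\sd(t)$, we get
\begin{equation}\label{test}
\begin{aligned}
\frac\cd\sd I-P&\ge\int_0^t\frac{\sd(t-u)^2}{\sd(t)^2}(R(u)-\delta I)\,du,\\
\frac\cd\sd I-\widehat P&\ge\int_0^t\frac{\sd(u)^2}{\sd(t)^2}(R(u)-\delta I)\,du.
\end{aligned}
\end{equation}
Both integrals lie in the convex cone $\Pk$.
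\end{proof}

We also need Bishop's theorem \cite[p.~253]{BC}: the quotient $\det E/\sd^{N-1}$ is nonincreasing and at most $1$, and it equals $1$ at $t$ only if $R=\delta I$ on $[0,t]$. The next lemma adapts Bishop's estimate for $l$-vectors to real $k$.

\begin{lem}\label{G}
The operator $G:=\sd^2(E^TE)^{-1}|_{T_x\Sigma}$ satisfies $G^{1/2}-I\in\Pk$.
\end{lem}

\begin{proof}
Write $k=l+\vartheta$ with $l=\lfloor k\rfloor$. Let $\alpha_1\ge\alpha_2\ge\cdots$ be the singular values of $E(t)$. Let $L\subset L'$ be spanned by the first $l$ and the first $l+1$ right singular vectors. Terms involving $L'$ or $\alpha_{l+1}$ are omitted if $\vartheta=0$.

Denote by $v_L(u)$ the volume distortion of $E(u)$ on $L$, and by $\Pi_L(u)$ the orthogonal projection onto $E(u)L$. Then $(\log v_L)'=\tr(\Pi_L\widehat P)$, and similarly for $L'$. The operator $(1-\vartheta)\Pi_L+\vartheta\Pi_{L'}$ is admissible in \eqref{KF}. By Lemma \ref{fact}, $v_L^{1-\vartheta}v_{L'}^\vartheta/\sd^k$ is therefore nonincreasing. It tends to $1$ as $u\to0$, so
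\[
\alpha_1\cdots\alpha_l\,\alpha_{l+1}^\vartheta\le\sd(t)^k.
\]
By interlacing, the $i$-th smallest eigenvalue of $G^{1/2}$ is at least $\sd/\alpha_i$. The lemma now follows from $y-1\ge\log y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$1^\circ$. Since $k\le n$, restricting to $T_x\Sigma$ in Lemma \ref{fact} gives
\begin{equation}\label{key}
\cd I+\sd S-\sd A_t\in\Pk.
\end{equation}
Thus $\sd A_t$ is admissible in the definition of $F_k(\cd I+\sd S)$, and \eqref{comp} follows from \eqref{factor} and Bishop's theorem. Equality forces $R=\delta I$ on $[0,t]$. Whenever $R=\delta I$ on $[0,t]$, we have $\sd A_t=\cd I+\sd S>0$, and Lemma \ref{Flem}(ii) decides whether equality holds.

$2^\circ$. The first claim in (ii) follows from \eqref{comp} and Lemma \ref{Flem}(i), (ii). For the second, put $\underline A_t=(\cd/\sd)I+\underline S$ and $W=\underline A_t^{-1}$. We have $A_t'=-\sd^{-2}G$ and $\underline A_t'=-\sd^{-2}I$. By \eqref{factor} and Bishop's theorem,
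\[
\bigl(\log(J/\underline J)\bigr)'\le-\sd^{-2}\bigl(\tr(A_t^{-1}G)-\tr W\bigr).
\]
Expanding $|A_t^{-1/2}G^{1/2}-A_t^{1/2}W|^2\ge0$ gives
\[
\tr(A_t^{-1}G)\ge2\tr(WG^{1/2})-\tr(W^2A_t).
\]
By hypothesis $W^2$ is $k$-balanced, and $\underline A_t-A_t\in\Pk$ by \eqref{key}. Hence
\[
\tr(W^2A_t)\le\tr(W^2\underline A_t)=\tr W.
\]
The operator $W$ is also $k$-balanced, because $\tr W/\lambda_{\max}(W)\ge\tr W^2/\lambda_{\max}(W)^2$. Lemma \ref{G} therefore gives $\tr(WG^{1/2})\ge\tr W$. So $\tr(A_t^{-1}G)\ge\tr W$, as required.
\end{proof}

\begin{rem}
(1) If $k=1$, or if $\underline S$ is scalar, the positivity and balancing conditions in (ii) hold for all $t<\rho$. This follows from $A_t>0$ and $\underline A_t-A_t\in\Pk$.

(2) Both balancing conditions are necessary. Take $M=\M^N_\delta$ and $S=\underline S-\eps Q$ with $Q\in\Pk$. To first order in $\eps$, the function $\log(J/\underline J)$ equals $-\eps\tr(WQ)$, and its $t$-derivative equals $-\eps\sd^{-2}\tr(W^2Q)$. Now apply Lemma \ref{dual}.
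\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{s4}

We first show that $\Ric_k>k\delta$ imposes only the obvious restriction on the curvature along one geodesic. The patching step is a simple case of Gromov's local flexibility; see B\"ar-Hanke \cite{BH}.

\begin{lem}\label{realize}
Let $t_0$ be as in Theorem \ref{sharp}. Let $R(t)$, $t\in\R$, be a smooth family of symmetric operators on $\R^{N-1}$ with $\tr_kR(t)>k\delta$. Then some complete $M^N$ with $\Ric^M_k>k\delta$ contains a unit speed geodesic $\sigma$ such that $R_{\sigma'(t)}=R(t)$ on $[0,t_0]$ in a parallel frame.
\end{lem}

\begin{proof}
Choose $\delta'>\delta$ and $a>0$ so that $(\M^N_{\delta'},g)$ contains an embedded geodesic segment parametrized by $[-a,t_0+a]$. In Fermi coordinates $(t,z)$ along it, $g=dt^2+|dz|^2+O(|z|^2)$. Near the axis $z=0$, put
\[
g'=(1-\langle R(t)z,z\rangle)\,dt^2+\Bigl(1-\frac L2|z|^2\Bigr)|dz|^2.
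\]
On the axis, a plane with unit bivector $\partial_t\wedge p+\beta$, where $p\in\R^{N-1}$ and $\beta\in\Lambda^2\R^{N-1}$, has $g'$-sectional curvature
\[
\langle R(t)p,p\rangle+L|\beta|^2.
\]
For large $L$, the metric $g'$ therefore has $\Ric_k>k\delta$ along the segment. This is immediate if $k=1$. If $k>1$, subtract the tensor of constant curvature $\delta$, divide by $L$, and apply Lemma \ref{cyl} with $\eps=1/L$. Fix such an $L$.

Choose a cutoff $\zeta(t)$ equal to $1$ on $[0,t_0]$ and supported in $(-a,t_0+a)$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\eta>0$, put $\chi_\eta(r)=\chi(\log r/\log\eta)$ and
\[
g_\eta=g+\zeta(t)\chi_\eta(|z|)(g'-g).
\]
This is a complete metric, equal to $g$ where $|z|\ge\eta$.

We have $|r\chi_\eta'|+|r^2\chi_\eta''|=O(1/|\log\eta|)$, and $g'-g$ vanishes to second order on the axis. So, for $|z|\le\eta$, the $2$-jet of $g_\eta$ at $(t,z)$ differs by $o(1)$, uniformly as $\eta\to0$, from the $2$-jet of $(1-\lambda)g+\lambda g'$ at $(t,0)$. Here $\lambda=\zeta(t)\chi_\eta(|z|)\in[0,1]$ is treated as a constant. The metrics $g$ and $g'$ have the same $1$-jet on the axis, so the curvature of the latter jet is $(1-\lambda)\bar R^g+\lambda\bar R^{g'}$. These tensors form a compact subset of the open convex set $\{\Ric_k>k\delta\}$. Hence $g_\eta$ has $\Ric_k>k\delta$ for small $\eta$, and the axis is the required geodesic.
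\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound for $k\le n$ is Theorem \ref{main}. For the lower bound, let $B>0$ and define $Q$ by
\[
\cd(t_0)I+\sd(t_0)(S-Q)=B.
\]
If $k\le n$, assume that $Q\in\Pk$. If $k>n$, let $B$ be arbitrary. It suffices to find examples with $J(t_0)$ arbitrarily close to $(\sd(t_0)/t_0)^{m-1}\det B$.

For large $\lambda$, the operator $\widehat Q=Q\oplus\lambda I_{m-1}$ lies in $\Pk$. Indeed, $\tr_k\widehat Q=\tr_kQ$ if $k\le n$, and $\tr_k\widehat Q=\tr Q+(k-n)\lambda$ if $k>n$. Let $\phi_\eps\ge0$ be smooth, supported in $(0,\eps)$ and of integral $1$. Apply Lemma \ref{realize} to
\[
R(t)=(\delta+\eps)I+\phi_\eps(t)\widehat Q.
\]
Put $x=\sigma(0)$ and $\xi=\sigma'(0)$. Let $\Sigma$ consist of the points $\exp_x(w-\frac12\langle Sw,w\rangle\xi)$ with $w\in\R^n\oplus0$ small. Then $S_\xi=S$.

The Jacobi tensor of $\Sigma$ has the form $Y=Y_1\oplus yI_{m-1}$, with
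\[
Y_1(0)=I,\quad Y_1'(0)=S,\quad y(0)=0,\quad y'(0)=1.
\]
On $[0,\eps]$, the Jacobi equation gives $Y_1=I+O(\eps)$, $y=O(\eps)$ and $y'=1+O(\eps)$, and hence $Y_1'(\eps)=S-Q+O(\eps)$. As $\eps\to0$, it follows that $Y_1\to\cd I+\sd(S-Q)$ uniformly on $[0,t_0]$, and $y\to\sd$ in $C^1[0,t_0]$. The limit of $Y_1$ equals $B$ at $t_0$. It is positive definite on all of $[0,t_0]$, since $\cd/\sd$ is decreasing. So $\rho>t_0$ for small $\eps$, and $J(t_0)\to(\sd(t_0)/t_0)^{m-1}\det B$.
\end{proof}

\section{Proof of inequality \eqref{intineq} and of the sufficiency part of Theorem \ref{threshold}}\label{s5}

In this section $\delta=0$, $k\le n$, and $\Sigma$ is closed. By Lemma \ref{fact},
\begin{equation}\label{prod}
t^{-n}J(t)=\frac{\det E}{t^{N-1}}\,\det A_t,
\end{equation}
and both factors are nonincreasing on $(0,\rho)$. Let $J_\infty(x,\xi)$ be the limit of \eqref{prod} as $t\to\infty$ if $\rho=\infty$, and let it be $0$ otherwise.

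\begin{proof}[Proof of \eqref{intineq}]
Every point at distance at most $r$ from $\Sigma$ is reached by a shortest normal geodesic, whose length is at most $\min\{r,\rho\}$. By the area formula, the set $\Omega_r$ of these points satisfies
\[
|\Omega_r|\le\int_{U\Sigma}\int_0^{\min\{r,\rho\}}t^{m-1}J(t)\,dt.
\]
It contains a ball of radius $r$. Also $J(t)\le(1+Ct)^n$, by \eqref{comp} and Lemma \ref{Flem}(i). Dividing by $r^N$ and using dominated convergence, we obtain
\begin{equation}\label{Jinf}
\AVR(\bar g)|\Sp^{N-1}|\le\int_{U\Sigma}J_\infty.
\end{equation}
If $\rho=\infty$, then $A_t$ decreases to some $A_\infty\ge0$, and \eqref{key} gives $S_\xi-A_\infty\in\Pk$. Thus $J_\infty\le\det A_\infty\le F_k(S_\xi)$.
\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{threshold} and of assertion {\rm(i)}]
Suppose $jk\le n$. If $F_k(S_\xi)>0$, then $\tr S_\xi>0$, so $F_k(S_{-\xi})=0$. Lemma \ref{Flem}(iii) therefore gives
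\begin{equation}\label{chain}
J_\infty(x,\xi)+J_\infty(x,-\xi)\le F_k(S_\xi)+F_k(S_{-\xi})\le|H_j(S_\xi)|^{n/j}.
\end{equation}
Together with \eqref{Jinf}, this proves \eqref{Hj}.

Now let $j<n$ and $\AVR(\bar g)>0$, and suppose that equality holds in \eqref{Hj}. Then \eqref{chain} is an equality almost everywhere. Consider a point where it is an equality and $H_j(S_\xi)\ne0$. After possibly replacing $\xi$ by $-\xi$, we have
\[
J_\infty=F_k(S_\xi)=H_j(S_\xi)^{n/j}>0.
\]
By \eqref{prod}, $\det E\equiv t^{N-1}$, so $R\equiv0$ along $\sigma$. Consequently $A_\infty=S_\xi>0$ and $\det S_\xi=H_j(S_\xi)^{n/j}$, so $S_\xi$ is scalar. By continuity, $S_\xi$ is scalar and $R_\xi=0$ throughout the open set $\{H_j(S_\xi)\ne0\}\subset U\Sigma$.

Let $\Sigma'$ be the projection of this set to $\Sigma$, and let $x\in\Sigma'$. Since $S_\xi$ is linear in $\xi$ and $\bar R(\cdot,\xi)\xi$ is quadratic in $\xi$, both conclusions hold for all normal vectors at $x$. Thus $x$ is umbilic and $\mathbf H(x)\ne0$. From $\Ric^M\ge0$ and $\Ric^M(\xi,\xi)=0$ we get $\Ric^M(X,\xi)=0$ for $X\in T_x\Sigma$. The normal directions contribute nothing to this trace, so
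\[
\sum_{i=1}^n\bar R(X,e_i,e_i,\xi)=0
\]
for an orthonormal basis $e_i$ of $T_x\Sigma$. As in \cite[Section 8]{PY}, the Codazzi equation now gives $(n-1)D^\perp_X\mathbf H=0$.

Hence $|\mathbf H|$ is a nonzero constant on each component of $\Sigma'$. A limit point of such a component is umbilic with $\mathbf H\ne0$, so it lies in $\Sigma'$. Therefore $\Sigma'$ is a union of components of $\Sigma$. It meets every component, by \eqref{Hj} applied to that component, and so $\Sigma$ is totally umbilic.

Finally, on a totally umbilic submanifold $|H_j(S_\xi)|^{n/j}=|\langle\mathbf H,\xi\rangle|^n$. By \eqref{avg}, the inequalities \eqref{Hj} and \eqref{WC} then coincide. This proves both directions of (i).
\end{proof}

\section{Proof of the necessity part of Theorem \ref{threshold}}\label{s6}

It suffices to prove assertion (ii). Put $\tau=n/j$, so that $1\le\tau<k\le N-1$. We perturb a round cylinder and then attach a cap and a conical end. The use of a slowly varying, positively curved cross-section goes back to Perelman's necks \cite{Pe}.

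\smallskip
$1^\circ$. \emph{A tensor on the cross-section.} Let $(\Sp^{N-1},g_0)$ be the unit sphere in $\R^{n+1}\times\R^{m-1}$, and let $\Sp^n$ be the unit sphere of the first factor. Let $z$ be the first coordinate and $Z=\nabla z$. Then $|Z|^2+z^2=1$ and $D^2z=-zI$. Define
\[
\eta=\frac{k-\tau}{k+1}>0,\qquad K=|Z|^2I-\tau Z\otimes Z,\qquad u=-\frac\eta2z^2.
\]
Since $D^2u=\eta(z^2I-Z\otimes Z)$, we find
\[
\tr_k(K+D^2u)=k(|Z|^2+\eta z^2)-(\tau+\eta)|Z|^2=k\eta.
\]
Therefore $Q:=K-\eta I+D^2u$ lies in $\Pk$ at every point.

\smallskip
$2^\circ$. \emph{The neck.} Choose a smooth function $\psi$ with compact support in $(-2,2)$ such that $\psi'=1$ near $0$ and $\psi''\le0$ on $[-1,2]$. For this, let $\psi''$ on $[-1,2]$ be a nonpositive bump of integral $-1$ supported in $(0,1)$, let $\psi=0$ on $[1,2]$, and cut $\psi$ off in $(-2,-1)$. Next choose a smooth $\gamma$ on $[-2,2]$ with
\[
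\gamma'>0,\qquad\gamma''<0,\qquad\gamma'(0)=\eta,\qquad -\gamma''>|\psi''|\max\|Q\|\ \text{ on }[-2,-1].
\]
These choices ensure that
\begin{equation}\label{pos}
\tr_k(-\gamma''I-\psi''Q)>0\quad\text{on }[-2,2]\times\Sp^{N-1}.
\end{equation}
Put $\Lambda=\gamma(t)I+\psi(t)(K-\eta I)$ and $\ell=\psi''(t)u$, and define
\[
g_\eps=e^{2\eps\ell}dt^2+g_0(e^{2\eps\Lambda}\,\cdot\,,\cdot).
\]

The map $e^{-\eps\ell}\oplus e^{-\eps\Lambda}$ takes orthonormal frames of the unit cylinder to $g_\eps$-orthonormal frames. In these frames the curvature tensor of $g_\eps$ is $\bar R^0+\eps\bar R^1+O(\eps^2)$. The field $\partial_t$ is parallel on the cylinder, and the first variation $\dot g$ of the metric has no mixed components. So the linearized curvature formula gives
\[
R^1_{\partial_t}=-\frac12\bigl(\partial_t^2\dot g|_{T\Sp^{N-1}}+D^2\dot g_{tt}\bigr)=-\Lambda''-D^2\ell=-\gamma''I-\psi''Q,
\]
where $D^2$ is the Hessian on $\Sp^{N-1}$. By \eqref{pos} and Lemma \ref{cyl}, $g_\eps$ has $\Ric_k>0$ on $[-2,2]\times\Sp^{N-1}$ for small $\eps>0$.

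\smallskip
$3^\circ$. \emph{The cap and the end.} Near $t=\pm2$ the metric is $dt^2+\varphi^2g_0$ with $\varphi=e^{\eps\gamma}$. For small $\eps$ we have $\varphi>1/2$, $0<\varphi'<1$ and $\varphi''<0$ there. Extend $\varphi$ concavely to $t\ge2$ so that $\varphi'$ is eventually a constant $a>0$. Extend it concavely to $t\le-2$ so that $\varphi'=1$ for $t\le-5/2$, and stop at its zero $t_*<-5/2$.

Near $t_*$ we have $\varphi=t-t_*$, so the metric closes up smoothly. On the added regions the sectional curvatures lie between $-\varphi''/\varphi$ and $(1-\varphi'^2)/\varphi^2$, both of which are nonnegative. We obtain a complete metric on $\R^N$ with $\Ric_k\ge0$ and $\AVR=a^{N-1}>0$.

\smallskip
$4^\circ$. \emph{The submanifold.} Let $\Sigma=\{0\}\times\Sp^n$. The map $(y,y')\mapsto(y,-y')$ of $\R^{n+1}\times\R^{m-1}$ preserves $z$, so it induces an isometry of the neck. Its fixed point set $[-2,2]\times\Sp^n$ is totally geodesic. Hence the second fundamental form of $\Sigma$ takes values in $\R\partial_t$.

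At $t=0$ we have $\ell=0$ and $\Lambda'=K$, and the operators $\Lambda(t)$ commute with each other. So the slice $t=0$ has Weingarten map exactly $\eps K$. The field $Z$ is tangent to $\Sp^n$ along $\Sp^n$, and therefore
\[
S_\xi=\eps\langle\xi,\partial_t\rangle\bigl(|Z|^2I-\tau Z\otimes Z\bigr)\quad\text{on }T\Sigma.
\]
By \eqref{Hl}, $H_j(S_\xi)$ is a multiple of $1-\tau j/n=0$. This completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{flex}}\label{s7}

We first change the second fundamental form in a very thin tube, which creates a large curvature error. A conformal factor then absorbs the error. Conformal factors depending on the distance to a submanifold were used by Searle-Wilhelm \cite{SW} for $C^1$-small deformations. Here the factor is a smoothing of a H\"older function.

Let $r$ be the $\bar g$-distance to $\Sigma$. Fix a smooth cutoff $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. We shall choose small parameters $r_0$, $\eta$ and $\eps<r_0/4$, in this order. The constants $C$ do not depend on them.

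\smallskip
$1^\circ$. Choose a smooth symmetric $2$-tensor $q$ near $\Sigma$ which vanishes at the points of $\Sigma$ and satisfies
\[
(\bar D_\xi q)(X,Y)=-2\langle(\tilde h-h)(X,Y),\xi\rangle
\]
for tangent $X,Y$ and normal $\xi$. Put $g_1=\bar g+\chi(r/\eps)q$. The Koszul formula shows that $\Sigma$ has second fundamental form $\tilde h$ with respect to $g_1$. We have $g_1=\bar g$ for $r\ge\eps$, while for $r\le\eps$,
\begin{equation}\label{g1}
|g_1-\bar g|\le C\eps,\qquad|\bar Dg_1|\le C,\qquad|\bar R^{g_1}|\le C/\eps.
\end{equation}

\smallskip
$2^\circ$. Since $k>n$, we can fix $a\in(n/k,1)$. Put $b=ka-n>0$ and
\[
r_\eps=(r^2+\eps^2)^{1/2},\qquad w=r_\eps^a-\eps^a.
\]
Near $\Sigma$ we have $\bar D^2(r^2/2)=\Pi+O(r)$, where $\Pi$ is the projection onto the normal space transported parallel along normal geodesics. Let $e=\bar\nabla r$; on $\Sigma$, let $e$ be any unit normal. Then $\Pi'=\Pi-e\otimes e$ is a projection with $(n+1)$-dimensional kernel. Differentiating $w$ gives $|dw|\le r_\eps^{a-1}$ and
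\begin{align*}
\bar D^2w&=a\,r_\eps^{a-2}\Bigl(\bar D^2(r^2/2)-(2-a)\frac{r^2}{r_\eps^2}\,e\otimes e\Bigr)\\
&\ge a\,r_\eps^{a-2}\bigl(\Pi'-(1-a)\,e\otimes e-CrI\bigr).
\end{align*}

Let $v$ be a unit vector, and let $W$ be an operator on $v^\perp$ with $0\le W\le I$ and $\tr W=k$. Put $\widehat W=W+k\,v\otimes v$. The operator $W+v\otimes v$ lies between $0$ and $I$ and has trace $k+1$. Hence
\[
\tr(\widehat W\Pi')\ge(k+1)-(n+1)=k-n.
\]
Also $\langle\widehat We,e\rangle\le k$. Since $k-n-k(1-a)=b$, we conclude that
\begin{equation}\label{hess}
\tr(\widehat W\,\bar D^2w)\ge r_\eps^{a-2}(ab-Cr_\eps).
\end{equation}
By \eqref{g1}, passing from $\bar g$ to $g_1$ changes the Hessian and the orthonormal frames by amounts that contribute $O(|dw|+\eps r_\eps^{a-2})=O(r_\eps^{a-1})$. So \eqref{hess} holds for $g_1$ as well.

\smallskip
$3^\circ$. Define
\[
\tilde g=e^{2\phi}g_1,\qquad\phi=-\eta\,\chi(r/r_0)\,w.
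\]
Both $\phi$ and $d\phi$ vanish on $\Sigma$. Thus $\tilde g=\bar g$ at the points of $\Sigma$, and the second fundamental form is still $\tilde h$. For $g_1$-orthonormal vectors $v,X$, the conformal change formula gives
\[
e^{2\phi}\sec_{\tilde g}(v,X)\ge\sec_{g_1}(v,X)-D^2_{g_1}\phi(v,v)-D^2_{g_1}\phi(X,X)-|d\phi|^2.
\]
Sum over an eigenbasis of $W$, with the eigenvalues as weights, and use \eqref{KF} and \eqref{hess}. On $r\le r_0/2$ we get, with $\tilde v=e^{-\phi}v$,
\begin{equation}\label{final}
e^{2\phi}\tr_kR^{\tilde g}_{\tilde v}\ge\tr_kR^{g_1}_v+\eta\,r_\eps^{a-2}\bigl(ab-Cr_\eps-C\eta r_\eps^a\bigr).
\end{equation}

Fix $r_0$ so small that the tube $r\le r_0$ lies in the prescribed neighborhood and the last bracket is at least $ab/2$ for all $\eta\le1$. On this compact tube, $\bar g$ satisfies $\Ric_k\ge k\delta+c_0$ for some $c_0>0$.

On $\eps\le r\le r_0/2$ we have $g_1=\bar g$ and $\phi=O(\eta)$. So \eqref{final} gives $\Ric_k(\tilde g)>k\delta$ there for small $\eta$, independently of $\eps$. The same conclusion holds on $r_0/2\le r\le r_0$, where $\phi=O(\eta)$ in $C^2$ uniformly in $\eps$. Fix such an $\eta$.

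On $r\le\eps$, the right-hand side of \eqref{final} is at least
\[
\frac{ab}2\,\eta\,(\sqrt2\,\eps)^{a-2}-\frac C\eps.
\]
This tends to $+\infty$ as $\eps\to0$, because $a<1$. So $\Ric_k(\tilde g)>k\delta$ everywhere for small $\eps$. Finally, $|\tilde g-\bar g|\le C(\eta+\eps)$, which completes the proof. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
The graph of $\lambda\sqrt{1+|x|^2}$, with $\lambda>0$, induces a complete metric of positive sectional curvature on $\R^N$. This metric lies between the Euclidean metric and $1+\lambda^2$ times the Euclidean metric, and it has $\AVR=(1+\lambda^2)^{-(N-1)/2}$. Take $\lambda$ small and apply Theorem \ref{flex} with $\tilde h=0$. A compactly supported change of metric does not affect the asymptotic volume ratio.
\end{proof}

\begin{rem}\label{minimizing}
For $k>n$ and any $\delta$, the comparison fails even along normal geodesics that minimize the distance to $\Sigma$. To see this, apply Theorem \ref{flex} with $\tilde h=0$ to a very small $n$-sphere $\Sigma$ in $\M^N_{\delta'}$, where $\delta'>\delta$. A tube of fixed radius about $\Sigma$ has volume bounded below, while $|\Sigma|$ is arbitrarily small. By the area formula, $J$ is then arbitrarily large on some shortest normal geodesic in the tube, although $\Sigma$ is totally geodesic.
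\end{rem}

\end{document}
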